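# The resonance of the mean waiting time in finite-size Ising systems: Existence, position and height

Claude

*Autonomous unpublished manuscript*

**Abstract**

Simulations of the 3D Ising model have shown a resonance in the hysteresis zone that precedes spontaneous symmetry breaking (SSB): the mean waiting time of the magnetization in a laminar region $0<M<M_L$ passes through a maximum as the temperature drops. Here we prove that such a resonance exists under Metropolis dynamics on large periodic lattices of side $n$, in every dimension $d\ge3$ and for every $0<M_L<1$. Its position converges to the temperature at which the spontaneous magnetization equals $M_L$, and its height is exponential in $n^{d-1}$. We also find the limiting profile, which rises strictly below the critical temperature and then jumps to zero. For mean-field $\phi^4$ theory we obtain the finite-size scaling curve in closed form and prove that it has exactly one maximum.

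**Keywords**: Critical phenomena; 3D Ising model; laminar lengths; resonance; surface tension.

## 1. Introduction

Contoyiannis and Potirakis [1] recently studied the hysteresis zone of a finite system, where the magnetization distribution has two lobes that still communicate. From nine temperatures on a $20^3$ Ising lattice, they found that the mean laminar length (waiting time) $\langle L\rangle$ peaks at $T=4.49$, near the middle of the zone. They also describe earlier data in which the peak lies at the pseudocritical point. A resonance in another observable has since been reported for a Z(3) model [2]. This evidence is numerical. To our knowledge, the maximum has not been derived from the spin dynamics, and no law for its position or size dependence has been given.

The present work provides such a derivation. It is well known that passages between the lobes are suppressed by an interface free energy [3,4], and the equilibrium theory of these interfaces is rigorous [5–7]. That suppression strengthens on cooling, so it does not by itself produce a maximum. We show that the maximum comes from a competition between the two ends of the laminar region. Theorem 1 treats the nearest-neighbor model. Theorem 2 treats a zone that shrinks as a power of the system size, in mean-field $\phi^4$ theory.

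## 2. Theoretical Background

### 2.1 The Ising model and the Metropolis algorithm

We place spins $s_i=\pm1$ on a periodic lattice of $N=n^d$ sites, $d\ge3$. The limit $n\to\infty$ is taken along powers of two, as is customary in the coarse-graining results quoted below. Our own arguments only need $n$ even. The Hamiltonian and the equilibrium distribution are

$$H=-\sum_{\langle i,j\rangle}s_is_j,\qquad \pi(s)\propto e^{-\beta H(s)},\qquad \beta=1/T>0. \tag{1}$$

The total spin $S=\sum_is_i$ is even. We write $M=S/N$ and $q(k)=\pi(S=k)$.

The spontaneous magnetization $m^*(\beta)$ of the infinite lattice is continuous, vanishes for $\beta\le\beta_c$, and increases strictly to 1 for $\beta>\beta_c$ [8–10]. Each $M_L\in(0,1)$ therefore defines one temperature $T_L=1/\beta_L<T_c$ by

$$m^*(\beta_L)=M_L. \tag{2}$$

A Metropolis step selects a site uniformly at random and reverses its spin with probability $\min(1,e^{-\beta\Delta H})$. The transition matrix $P$ is irreducible, aperiodic and reversible with respect to $\pi$. As in [1], the magnetization is recorded once per sweep, that is, every $N$ steps.

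### 2.2 The laminar lengths

A laminar length is the length of a maximal run of recorded values with $0<M<M_L$ [1,11]. Let $K$ be the smallest even integer with $K\ge NM_L$. The laminar region is then $A=\{0<S<K\}$.

Let $X_0,X_1,\dots$ be the stationary chain, and put

$$\Phi_r=\Pr(X_0\in A,\,X_r\notin A)=\Pr(X_0\notin A,\,X_r\in A).$$

By the ergodic theorem, a fraction $\pi(A)$ of the recorded values lies in $A$, and a fraction $\Phi_N$ starts a new run. Hence the average laminar length of a long time series converges almost surely to

$$\langle L\rangle=\frac{\pi(A)}{\Phi_N}. \tag{3}$$

This is a form of Kac's formula [12]. In particular, $\langle L\rangle\ge1$, and $\langle L\rangle$ is continuous in $\beta$.

### 2.3 Elements of the theory of phase coexistence

Here we collect the published results that we use. Throughout this subsection, $\beta>\beta_c$.

Take a box bisected by a plane with unit normal $\nu$, with cross-section of area $\mathcal A$. Let $Z^+$ be its partition function with plus boundary spins. Let $Z^\pm$ be the partition function with plus boundary spins on one side of the plane and minus on the other. The surface tension is the large-box limit

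$$\tau_\beta(\nu)=\lim\mathcal A^{-1}\ln(Z^+/Z^\pm). \tag{4}$$

Its homogeneous extension is a norm [7,13], and $\tau_\beta(e_1)\le2\beta m^{*2}$ [14].

For a subset $E$ of the unit torus with volume $|E|$, let $u_E$ equal $1$ on $E$ and $-1$ elsewhere. Let $W_\beta(E)=\int_{\partial E}\tau_\beta(\nu)$, where $\partial E$ is the reduced boundary, with $W_\beta(E)=\infty$ if the perimeter is infinite. This functional is lower semicontinuous in $L^1$ and has compact sublevel sets. Define

$$I_\beta(x)=\min\{W_\beta(E):m^*(2|E|-1)=x\},\qquad B(\beta)=I_\beta(0), \tag{5}$$

with $I_\beta(x)=\infty$ for $|x|>m^*$. The function $I_\beta$ is lower semicontinuous and is finite on $[-m^*,m^*]$.

The $L^1$ theory of phase coexistence [5,6], given for periodic lattices in Part 2 of [7], has the following two consequences.

**(U)** For every closed $F\subset[-1,1]$,

$$\limsup_{n\to\infty}n^{1-d}\ln\pi(M\in F)\le-\inf_FI_\beta .$$

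**(L)** Let $E$ have finite perimeter and let $\varepsilon>0$. Let $\mathcal G(E,\varepsilon)$ be the event that $\big|N^{-1}\sum_{i/n\in Q}s_i-m^*\int_Qu_E\big|\le\varepsilon$ for every axis-parallel cube $Q$, including the whole torus. Then

$$\liminf_{n\to\infty}n^{1-d}\ln\pi(\mathcal G(E,\varepsilon))\ge-W_\beta(E).$$

These results were proved wherever Pisztora's coarse graining [15] holds. By Bodineau's theorems [9,16], it holds for all $\beta>\beta_c$.

## 3. The barrier between the two lobes

We need two properties of $I_\beta$. The first will give the rising side of the resonance. Its proof is the argument of Lebowitz and Pfister [17], applied to an arbitrary orientation.

**Lemma 1.** *For $\beta_c<\beta<\beta'$,*

$$B(\beta')-B(\beta)\ge4\int_\beta^{\beta'}m^*(\gamma)^2\,d\gamma. \tag{6}$$

*Consequently $B$ is strictly increasing, and*

$$0<4\int_{\beta_c}^{\beta}m^*(\gamma)^2\,d\gamma\le B(\beta)\le4\beta\,m^*(\beta)^2. \tag{7}$$

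*Proof.* In the box of Eq. (4), put $r_i=\langle s_i\rangle^\pm/\langle s_i\rangle^+$, so that $r_i=\pm1$ at boundary sites. Lebowitz's inequality [18] and the bound $\langle s_i\rangle^+\ge m^*$ give, for every bond,

$$\langle s_is_j\rangle^+-\langle s_is_j\rangle^\pm\ge\big|\langle s_i\rangle^+\langle s_j\rangle^\pm-\langle s_j\rangle^+\langle s_i\rangle^\pm\big|\ge m^{*2}|r_i-r_j|.$$

The cross-section is crossed by $(|\nu_k|+o(1))\mathcal A$ lattice lines of direction $e_k$. Along each of them $r_i$ passes from $-1$ to $1$. Summing over bonds,

$$\partial_\beta\ln(Z^+/Z^\pm)\ge2m^{*2}\Big(\sum_k|\nu_k|+o(1)\Big)\mathcal A,$$

where the error term is purely geometric. Integrating and taking the limit,

$$\tau_{\beta'}(\nu)-\tau_\beta(\nu)\ge2\sum_k|\nu_k|\int_\beta^{\beta'}m^*(\gamma)^2\,d\gamma. \tag{8}$$

Now let $|E|=1/2$. Let $a_k$ be the measure of the set of lines of direction $e_k$ on which the indicator $1_E$ is not almost everywhere constant. The variance of $1_E$ along a line is at most $1/4$. Subadditivity of the variance over independent coordinates gives $1/4\le\sum_ka_k/4$.

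The lines are closed, so a nonconstant line carries at least two jumps. Therefore $\int_{\partial E}\sum_k|\nu_k|\ge2\sum_ka_k\ge2$. Integrating Eq. (8) over the boundary of a set that is optimal at $\beta'$ proves Eq. (6).

The lower bound in Eq. (7) follows by letting the smaller inverse temperature decrease to $\beta_c$. The upper bound follows by taking $E$ to be a slab. ∎

The second property will give the falling side. A deep minimum of $I_\beta$ between the origin and the lobe could trap the magnetization inside the laminar region, and we must exclude this. We intersect an optimal set with its own translate, a device familiar from the theory of vertex-transitive graphs [19].

**Lemma 2.** *For $0<a<m^*$, the minimum of $I_\beta$ on $[0,a]$ is attained at $0$ or at $a$.*

*Proof.* By lower semicontinuity there is a largest minimizer $x\in[0,a]$. Suppose that $0<x<a$, and let $E$ be optimal for $x$ in Eq. (5).

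Translation is continuous in $L^1$, and $1_E$ is not constant. So there are translates $E'$ of $E$ for which $\eta=|E\setminus E'|$ is positive and arbitrarily small. The sets $E\cap E'$ and $E\cup E'$ have volumes $|E|-\eta$ and $|E|+\eta$.

The coarea formula for $1_E+1_{E'}$ and the convexity of $\tau_\beta$ give

$$W_\beta(E\cap E')+W_\beta(E\cup E')\le W_\beta(E)+W_\beta(E').$$

Thus $I_\beta(x-2m^*\eta)+I_\beta(x+2m^*\eta)\le2I_\beta(x)$. For small $\eta$ both arguments lie in $[0,a]$, so both are minimizers. This contradicts the choice of $x$. ∎

## 4. The mean laminar length: The calculation methods

### 4.1 Reduction to the magnetization distribution

**Lemma 3.** *For every $\beta>0$ and $K\ge6$,*

$$\frac1N\,\frac{\pi(A)}{q(0)+q(K)}\le\langle L\rangle\le8e^{8d\beta}\,\frac{\pi(A)}{q(0)+q(K)}. \tag{9}$$

*Proof.* A step changes $S$ by at most 2. A sweep that leaves $A$ must therefore visit $S=0$ or $S=K$, and so $\Phi_N\le N(q(0)+q(K))$.

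For the other direction, write $\Phi_r=(1_A,(1-P^r)1_A)$ in $L^2(\pi)$. The operator $P$ is self-adjoint with eigenvalues $\lambda\in[-1,1]$. Since $N$ is even, $1-\lambda^N\ge1-\lambda^2$, and hence $\Phi_N\ge\Phi_2$.

Every proposed reversal is accepted with probability at least $e^{-4d\beta}$. From $S=0$, two successive reversals of minus spins lead into $A$. From $S=K$, two successive reversals of plus spins do so. In each case the probability is at least $\frac12\cdot\frac14e^{-8d\beta}$. Thus $\Phi_2\ge\frac18e^{-8d\beta}(q(0)+q(K))$, and Eq. (3) completes the proof. ∎

Equation (9) involves the probabilities of single values of $S$. The bound (L) does not supply these, since it fixes $S$ only to within $\varepsilon N$. The next two subsections provide them.

### 4.2 Single values of the magnetization below $T_c$

In two dimensions, sharp estimates of this kind are known [20]. Here we correct the magnetization by reversing spins in lexicographic order, an idea borrowed from canonical-path bounds on relaxation times [21].

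**Lemma 4.** *Let $\beta>\beta_c$ and $|x|<m^*$. If $k_n$ is even and $k_n/N\to x$, then*

$$\lim_{n\to\infty}n^{1-d}\ln q(k_n)=-I_\beta(x). \tag{10}$$

*Proof.* The upper bound follows from (U), applied to shrinking intervals around $x$, and from lower semicontinuity.

For the lower bound, let $E$ be optimal for $x$. Both $E$ and its complement have Lebesgue density points. So for every small $\delta$ there are cubes $Q_\pm$ of side $\delta$ with $\pm\int_{Q_\pm}u_E\ge\delta^d/2$.

Put $\varepsilon=m^*\delta^d/4$. For large $n$, every configuration in $\mathcal G(E,\varepsilon)$ satisfies

$$\sum_{i/n\in Q_+}s_i\ge\varepsilon N,\qquad\sum_{i/n\in Q_-}s_i\le-\varepsilon N,\qquad|S-k_n|\le2\varepsilon N.$$

If $S\ge k_n$, reverse the spins of $Q_+$ one by one in lexicographic order. Each reversal changes $S$ by $\pm2$, and reversing all of them lowers $S$ by at least $2\varepsilon N$. Hence $S=k_n$ at some stage, and we stop there. If $S<k_n$, do the same in $Q_-$.

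The reversed set meets each lattice line in an interval. It therefore has at most $2d(\delta n+1)^{d-1}$ boundary bonds, and each raises the energy by at most 2. The original configuration is determined by the final one, the choice of cube and the number of reversals. It follows that

$$q(k_n)\ge\frac{e^{-4d\beta(\delta n+1)^{d-1}}}{2(N+1)}\,\pi(\mathcal G(E,\varepsilon)).$$

By (L), $\liminf n^{1-d}\ln q(k_n)\ge-I_\beta(x)-4d\beta\delta^{d-1}$. Now let $\delta\to0$. ∎

Applied to the whole lattice, the same reversal takes $S$ to $-S$ and so passes through $S=0$. This gives, for all $\beta$ and $n$,

$$q(0)\ge(N+1)^{-1}e^{-4d\beta n^{d-1}}. \tag{11}$$

### 4.3 Zero magnetization at and above $T_c$

**Lemma 5.** *For $0<\beta\le\beta_c$, we have $\lim_{n\to\infty} n^{1-d}\ln q(0)=0$.*

*Proof.* We use the Edwards–Sokal representation [10]. A pair $(\omega,s)$ consists of a set $\omega$ of open bonds and a spin configuration that is constant on each open cluster. Its weight is $(e^{2\beta}-1)^{|\omega|}$. The spins have law $\pi$, and the bonds satisfy the FKG inequality. Given $\omega$, the clusters have independent symmetric signs.

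*Step 1: a set of good pairs.* Fix $0<\varepsilon<1/2$. Let $V$ be the set of sites in clusters with more than $R=(2r+1)^d$ sites. If $i\in V$, its cluster leaves the cube of radius $r$ around $i$. By comparison with wired boundary conditions, $\Pr(i\in V)$ is at most the magnetization at the center of this cube with plus boundary spins. That magnetization tends to $m^*=0$ as $r\to\infty$. We may therefore fix $R$ so that $\Pr(i\in V)\le\varepsilon/2$ for all large $n$.

Divide the lattice into $n$ layers according to the first coordinate. By Markov's inequality, a given layer contains at most $\varepsilon n^{d-1}$ sites of $V$ with probability at least $1/2$. These events are decreasing in $\omega$, so by FKG they all occur with probability at least $2^{-n}$.

Given $\omega$, the sum $\sum_{i\notin V}s_i$ has mean zero and variance at most $RN$. Its modulus is thus at most $\sqrt{2RN}$ with conditional probability at least $1/2$. Call a pair good if it satisfies this bound and all the layer conditions. Good pairs have total probability at least $2^{-n-1}$.

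*Step 2: balancing the large clusters.* Let $D_j$ consist of the first $j$ sites in lexicographic order. In a good pair, reverse the spins of $V\cap D_j$. As $j$ runs from $0$ to $N$, the spin sum over $V$ moves to its negative in steps of size at most 2. Choose the first $j$ at which its modulus is at most 1. Then close all open bonds between $V\cap D_j$ and $V\setminus D_j$. The result is an admissible pair with $|S|\le k_0:=\sqrt{2RN}+1$.

Every bond that we close touches a site of $V$ in the first layer or in the layer of the $j$th site. So we close at most $4d\varepsilon n^{d-1}$ bonds, out of at most $4dn^{d-1}$ candidates. Each closure multiplies the weight by at least $e^{-2\beta}$.

The new pair, the index $j$ and the set of bonds closed determine $\omega$, then $V$, and then the original spins. With $h(\varepsilon)=-\varepsilon\ln\varepsilon-(1-\varepsilon)\ln(1-\varepsilon)$, we obtain

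$$\pi(|S|\le k_0)\ge\frac{2^{-n-1}}{N+1}\exp\!\big[-4d\,(2\beta\varepsilon+h(\varepsilon))\,n^{d-1}\big]. \tag{12}$$

*Step 3: reaching zero.* For even $k\ge2$, count the single reversals that connect $S=k$ with $S=k-2$. This gives

$$\frac{N+k}{2}\,e^{-4d\beta}q(k)\le\frac{N-k+2}{2}\,q(k-2).$$

Hence $q(k)\le e^{2d\beta|k|}q(0)$ for all $k$, and $\pi(|S|\le k_0)\le(k_0+1)e^{2d\beta k_0}q(0)$.

Since $d\ge3$, both $n$ and $k_0$ are $o(n^{d-1})$. Equation (12) therefore gives $\liminf n^{1-d}\ln q(0)\ge-4d(2\beta\varepsilon+h(\varepsilon))$. Now let $\varepsilon\to0$. ∎

## 5. Results and Comments

**Theorem 1.** *Let $d\ge3$ and $0<M_L<1$, and let $T_L$ be given by Eq. (2). Then*

$$\lim_{n\to\infty}\frac{\ln\langle L\rangle}{n^{d-1}}=
\begin{cases}
0,& T\ge T_c,\\
B(1/T),& T_L<T<T_c,\\
0,& 0<T<T_L.
\end{cases} \tag{13}$$

*The middle branch is positive and increases strictly as $T$ decreases.*

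*For all large $n$, the function $T\mapsto\langle L\rangle$ has a local maximum at a temperature $T_n$ such that $T_n\to T_L$ and*

$$B(\beta_L^-)-o(1)\le\frac{\ln\langle L\rangle_{T_n}}{n^{d-1}}\le4d\beta_L+o(1), \tag{14}$$

*where $B(\beta_L^-)>0$ is the left limit. This maximum exceeds the value at any fixed $T\ne T_L$ by a factor exponential in $n^{d-1}$.*

*Proof.* For $T\ge T_c$, Lemma 3 gives $1\le\langle L\rangle\le8e^{8d\beta}/q(0)$. The first branch follows from Lemma 5.

For $T_L<T<T_c$ we have $m^*<M_L$, so $I_\beta=\infty$ on $[M_L,1]$. By (U), $n^{1-d}\ln\pi(M\ge M_L)\to-\infty$. By Lemma 4, $n^{1-d}\ln q(0)\to-B(\beta)<0$. Thus $q(K)=o(q(0))$ and, by spin symmetry, $\pi(A)\to1/2$. Lemma 3 gives the second branch, and Lemma 1 gives its monotonicity.

For $T<T_L$ we have $M_L<m^*$. Apply (U) to $\pi(A)$, and Lemma 4 to both $q(0)$ and $q(K)$. Lemma 3 then gives

$$\limsup_{n\to\infty}\frac{\ln\langle L\rangle}{n^{d-1}}\le-\min_{[0,M_L]}I_\beta+\min\{I_\beta(0),I_\beta(M_L)\}.$$

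The right side vanishes by Lemma 2. Since $\langle L\rangle\ge1$, this proves the third branch.

Now fix $0<\varepsilon<(\beta_L-\beta_c)/2$. By Eq. (13) and Lemma 1, for large $n$ the value of $\langle L\rangle$ at $\beta_L-\varepsilon$ exceeds its values at $\beta_L-2\varepsilon$ and $\beta_L+\varepsilon$. By continuity, its maximum over $[\beta_L-2\varepsilon,\beta_L+\varepsilon]$ is attained in the interior. For large $n$, this maximum is at least $\exp[(B(\beta_L-\varepsilon)-\varepsilon)n^{d-1}]$.

Letting $\varepsilon\to0$ sufficiently slowly with $n$ produces $T_n$ and the lower bound in Eq. (14). The upper bound follows from Eqs. (9) and (11). Finally, every value on the right of Eq. (13) is strictly smaller than $B(\beta_L^-)$, which proves the last statement. ∎

The theorem bears on the observations of [1] as follows.

- **Mechanism.** For $T_L<T<T_c$, the lobe lies inside the laminar region. The cheaper exit is through $M=0$, and its cost grows on cooling. At $T_L$ the lobe crosses $M_L$, and the exit through that end loses its surface-order cost.
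- **Position.** It was noticed in [1] that, at the resonance, the end of the laminar region sits on the maximum of the lobe. Theorem 1 establishes this relation, $m^*=M_L$, as the asymptotic law for the position of the peak.
- **Shape.** The peak was compared in [1] to a $\lambda$-transition. Equation (13) gives an asymmetric profile, with a gradual rise on one side and a jump on the other. The jump occurs at $T_L$, which moves with $M_L$, so it does not signal a further phase transition.
- **Variable laminar regions.** In [1], $M_L$ is refitted at each temperature. Equation (13) applies to each pair $(T,M_L)$ separately. For any prescribed function $M_L(T)\ne m^*(1/T)$, the limit is positive exactly when $0<m^*(1/T)<M_L(T)$.

## 6. The Resonance and the Hysteresis Zone

### 6.1 The lattice model

Whether the lobes are seen to communicate depends on the length of the time series. Consider an equilibrium run of $N_{iter}=\lceil e^{bn^{d-1}}\rceil$ sweeps, with $b>0$. The expected number of steps spent at $M=0$ is $NN_{iter}\,q(0)$.

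By Lemma 4, this number diverges when $B(\beta)<b$ and tends to zero when $B(\beta)>b$. In the second case the run visits only one lobe, with probability tending to one. We accordingly define the hysteresis zone as $T_{SSB}<T<T_c$, where

$$1/T_{SSB}=\sup\{\beta>\beta_c:B(\beta)<b\}. \tag{15}$$

By Eq. (7), $0<T_{SSB}<T_c$, and the width of the zone tends to zero as $b\to0$. Theorem 1 and the strict monotonicity of $m^*$ give the following criterion.

**Corollary.** *For large $n$, the resonance temperature $T_n$ lies inside the hysteresis zone if $M_L<m^*(1/T_{SSB})$, and below it if $M_L>m^*(1/T_{SSB})$. Every temperature in the zone is the limiting resonance temperature for exactly one $M_L$.*

### 6.2 The resonance curve of $\phi^4$ theory

To resolve a zone that shrinks as a power of the size, we use the Curie–Weiss Hamiltonian $H=-S^2/2N$, with $N$ even and the same Metropolis rule. Its critical point is $\beta=1$. Its critical scales are known [22,23], and exit times from an interval around $M=0$ have been studied at fixed $\beta>1$ [24]. We set

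$$\beta=1+tN^{-1/2},\qquad M_L=\phi_LN^{-1/4},\qquad U_t(\phi)=-\frac t2\phi^2+\frac1{12}\phi^4. \tag{16}$$

For $t>0$, the free energy $U_t$ describes two lobes, at $\phi=\pm\sqrt{3t}$, separated by a finite barrier.

**Theorem 2.** *For every $\phi_L>0$, uniformly for $t$ in bounded intervals,*

$$\lim_{N\to\infty}\frac{\langle L\rangle}{N^{1/4}}=\sqrt{\frac\pi2}\,G(t),\qquad G(t)=\frac{\int_0^{\phi_L}e^{-U_t(\phi)}\,d\phi}{1+e^{-U_t(\phi_L)}}. \tag{17}$$

*The function $G$ has exactly one stationary point $t_{res}$, which is its global maximum. This point depends continuously on $\phi_L$ and is negative when $\phi_L^4<12\ln2$. As $\phi_L\to\infty$, we have $t_{res}=\phi_L^2/6+o(\phi_L^{-2})$ and, for each fixed $y$,*

$$G\Big(\frac{\phi_L^2}{6}+\frac{4y}{\phi_L^2}\Big)\sim\frac{\sqrt{6\pi}}{2\phi_L}\,\frac{e^{\phi_L^4/48}}{\cosh y}. \tag{18}$$

*Proof. Step 1: the limit.* Stirling's formula gives $q(k)/q(0)=\exp[-U_t(kN^{-3/4})+o(1)]$, uniformly for $k=O(N^{3/4})$ and bounded $t$. The values of $S$ are spaced by 2, so

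$$\pi(A)\sim\tfrac12N^{3/4}q(0)\int_0^{\phi_L}e^{-U_t(\phi)}\,d\phi. \tag{19}$$

The total spin is itself a Markov chain. For $S\ge2$, it moves by $+2$ and $-2$ with probabilities

$$p_+=\frac{1-M}2,\qquad p_-=\frac{1+M}2\,e^{-2\beta(M-1/N)}.$$

Negative values are symmetric, and $p_\pm=1/2$ at $S=0$. Note that $(1+M)e^{-2M}=1-M+O(M^3)$. While $|S|\le(\phi_L+1)N^{3/4}$, each step therefore has conditional mean $O(N^{-3/4})$ and conditional variance $4+o(1)$.

The drift accumulated in a sweep is thus $O(N^{1/4})=o(\sqrt N)$. By Azuma's inequality, a sweep started in $A$ leaves the above range with probability $O(e^{-c\sqrt N})$. The martingale central limit theorem shows that its displacement, divided by $2\sqrt N$, converges to a standard normal variable $\xi$. The convergence is uniform in the starting point and in bounded $t$.

A sweep started at distance $2j$ from an end of $A$ therefore finishes at or beyond that end with probability $\Pr(\xi>j/\sqrt N)+o(1)$. Azuma's inequality also bounds this probability by $Ce^{-cj^2/N}$. Since $q(k)/q(0)$ is bounded on $A$, dominated convergence gives

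$$\Phi_N\sim(q(0)+q(K))\sqrt N\int_0^\infty\Pr(\xi>v)\,dv=(q(0)+q(K))\sqrt{\frac N{2\pi}}.$$

Together with Eqs. (3) and (19), this proves Eq. (17).

*Step 2: uniqueness.* Put

$$\theta=\frac{t\phi_L^2}2,\qquad w=\frac{\phi^2}{\phi_L^2},\qquad\rho=\frac1{1+e^{U_t(\phi_L)}}.$$

Let a bar denote the average over $[0,\phi_L]$ with weight $e^{-U_t}$. Differentiation gives

$$\partial_\theta\ln G=\overline w-\rho,\qquad\partial_\theta^2\ln G=\overline{w^2}-\overline w^{\,2}-\rho(1-\rho). \tag{20}$$

At a stationary point $\overline w=\rho$, so the second derivative equals $-\overline{w(1-w)}<0$. Every stationary point is thus a strict local maximum, and there can be at most one.

Moreover, $G$ is bounded by both $\int_0^{\phi_L}e^{-U_t(\phi)}d\phi$ and $\int_0^{\phi_L}e^{U_t(\phi_L)-U_t(\phi)}d\phi$. The first integral tends to zero as $t\to-\infty$, and the second as $t\to+\infty$. Hence the maximum exists. It is nondegenerate, so it depends continuously on $\phi_L$ by the implicit function theorem.

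*Step 3: position and shape.* At $t=0$ the weight decreases with $\phi$, so $\overline w\le1/3$. If $\phi_L^4<12\ln2$, then $\rho>1/3$. In that case $G'(0)<0$ by Eq. (20), and $t_{res}<0$.

At $t=\phi_L^2/6+4y/\phi_L^2$ we have

$$-U_t(\phi)=\frac{\phi_L^4}{12}\,w(1-w)+2yw.$$

The denominator of $G$ is $1+e^{2y}$. Laplace's method at $w=1/2$ shows that the numerator is asymptotic to $\sqrt{6\pi}\,\phi_L^{-1}e^{\phi_L^4/48+y}$. This proves Eq. (18).

For each $\varepsilon>0$ and large $\phi_L$, the value at $y=0$ then exceeds the values at $y=\pm\varepsilon$. The unique maximum lies between these points, which gives the expansion of $t_{res}$. ∎

In this model the resonance has height of order $N^{1/4}$ and width of order $N^{-1/2}$ in temperature. The widening for smaller systems anticipated in [1] therefore holds here, with an explicit exponent.

By continuity, $t_{res}$ takes every nonnegative value as $\phi_L$ varies. The single formula (17) thus produces both a peak at the point where the lobes first appear and a peak well inside the two-lobe region. These are the two situations described in [1].

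## 7. Conclusions

We have proved that the mean laminar length of the Ising model has a resonance on large lattices in every dimension $d\ge3$. Its limiting position is given by $m^*=M_L$, its height is exponential in the interface area, and its limiting profile is Eq. (13). In mean-field $\phi^4$ theory, the scaling curve is explicit and has a unique maximum.

The lattice theorem is asymptotic, with $M_L$ fixed, and the convergence in Eq. (13) is pointwise in temperature. It does not predict the value $T=4.49$ for a $20^3$ lattice, and we have not analyzed the fitting rule that selects $M_L$ in [1]. Zones that shrink as a power of the size are treated only in the mean-field model.

Finally, the resonance follows from a classical Markov chain, and it can be moved across the hysteresis zone by changing $M_L$ alone. Its existence is therefore not evidence of the classical-to-quantum passage suggested in [1].
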